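\documentclass[a4paper]{amsart}
\usepackage{amsthm,amssymb,mathtools}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\gQ}{\mathfrak{Q}}
\newcommand{\rF}{\mathrm{F}}

\title[The Mittleman energy of heavy atoms]{The Mittleman Energy of Heavy
Atoms: A Short Proof and the Sharp Condition on the Dirac Sea}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the no-pair ground state energy of a neutral atom
exceeds the Furry energy by at most $O(Z^{5/3})$, provided that the Dirac sea
lies below the hydrogenic ground state level. This is a theorem of Meng and
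Siedentop, with a better error term, with two hypotheses removed, and with one
constant corrected. The correction is necessary: they allow the sea to reach
$c^2$, and a rank one perturbation then violates the conclusion. We determine
the Mittleman energy up to $o(Z^2)$ for every value of this constant.
\end{abstract}

\maketitle

\section{Introduction and outline}

The inner electrons of a heavy atom are relativistic, and the Dirac operator
$D_{c,Z}$ which describes them is unbounded from below. The no-pair models of
Brown and Ravenhall \cite{BR} and Sucher \cite{Su} deal with this by declaring
the negative spectral subspace of some operator $D_{c,Z}+A$, the Dirac sea, to
be occupied. The resulting energy depends on $A$. Already its $Z^2$ term is
different in the free picture (Frank, Siedentop, and Warzel \cite{FSW}) and in
the Furry picture $A=0$ (Handrek and Siedentop \cite{HS}).

Mittleman \cite{Mi} proposed to maximize over $A$. The Hartree--Fock version of
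his principle was studied by Barbaroux, Esteban, and S\'er\'e \cite{BES} and by
Meng \cite{Me}. For the many-particle problem, Meng and Siedentop
\cite[Theorems 1 and 2]{MS} state that the maximum over a class of admissible
$A$ is the Furry energy up to $o(Z^2)$. Their argument rests on S\'er\'e's
nonlinear theory \cite{Se} and on the work of Fournais, Lewin, and Triay
\cite{FLT}. They construct a self-consistent minimizer, derive estimates for
it, and project it onto the electron space of $A$ by a resolvent expansion.

\emph{With admissibility as defined in \cite{MS}, that statement is false.}
The definition requires $D_{c,Z}\le c^2$ on the sea. It therefore permits
moving a $1s$ orbital into the sea, which raises the energy by a multiple of
$Z^2$. We show that the statement holds with $ac^2$ in place of $c^2$ if and
only if $ac^2$ is below the hydrogenic ground state level. This includes the
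natural value $a=0$ and the examples of \cite{MS}. No other hypothesis is
added, and two are dropped.

We keep from \cite{MS} the idea of projecting a Hartree ground state. However,
we project an almost optimal Slater determinant of the Furry picture, and we
normalize its orbitals afterwards. An exact identity shows that turning an
orbital by an angle $\theta$ gains an energy of order $c^2\tan^2\theta$. This
gain absorbs the change of the repulsion, however large the angles are. The
only a priori estimate needed follows from the parallelogram law. We use no
self-consistent projections, no existence theorem for minimizers, no spherical
symmetry of trial states, and no resolvent expansion.

Several ingredients are classical. Our condition on the sea is of the kind
used in the minimax principles of Griesemer and Siedentop \cite{GS} and
Dolbeault, Esteban, and S\'er\'e \cite{DES}. Computations with principal
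angles like ours underlie the $\tan\theta$ theorem of Davis and Kahan
\cite{DK}; see also \cite{ZAK}. Almost minimizers were used as almost critical
points by Ekeland \cite{Ek} and, in Hartree--Fock theory, by Lions \cite{Ln}.

Section \ref{sec:main} states the results. Section \ref{sec:hartree} provides
the Slater determinant and discusses examples. Section \ref{sec:proof}
contains the proof of the upper bound and of its sharpness. The a priori
estimate is proved in Appendix \ref{sec:app}.

\section{Notation and main results}\label{sec:main}

We fix $\kappa=Z/c\in(0,1)$ and consider $N=Z$ electrons. With
$\bp=-\mathrm{i}\nabla$ let
\[
 D_{c,Z}:=c\,\boldsymbol\alpha\cdot\bp+c^2\beta-\frac{Z}{|x|},\qquad
 D:=D_{1,\kappa}
\]
be the distinguished self-adjoint operators \cite{Ne} in
$L^2(\mathbb{R}^3:\mathbb{C}^4)$. Their form domain is
$\gQ:=H^{1/2}(\mathbb{R}^3:\mathbb{C}^4)$, and expressions like
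$\langle u,Dv\rangle$ are meant as forms on $\gQ$. By scaling, $D_{c,Z}$ is
unitarily equivalent to $c^2D$.

The spectrum of $D$ in $(-1,1)$ consists of eigenvalues
$\sqrt{1-\kappa^2}=\lambda_1\le\lambda_2\le\dots$ with orthonormal
eigenspinors $\psi_1,\psi_2,\dots$. By Sommerfeld's formula \cite{Th}, the
$2m^2$ eigenvalues with principal quantum number $m$ satisfy
$\kappa^2/m^2\le1-\lambda_k^2\le2\kappa^2/m^2$. Hence
\begin{equation}\label{eq:ev}
 \sum_{k\le N}(1-\lambda_k^2)=O(N^{1/3}),\qquad \sum_k(1-\lambda_k)=\infty .
\end{equation}

\begin{definition}
Let $0\le a\le1$. A family $A=A(Z)$ of symmetric operators belongs to $\gA_a$
if there is an $M$ such that, for all large $Z$, the operator $D_{c,Z}+A$ is
realized self-adjointly with form domain $\gQ$ and
\begin{gather}
 M^{-1}|D_{c,0}|\le|D_{c,Z}+A|\le M|D_{c,0}|,\label{eq:A1}\\
 P^\perp D_{c,Z}P^\perp\le ac^2,\quad\text{where }
 P:=\one_{(0,\infty)}(D_{c,Z}+A),\ P^\perp:=1-P.\label{eq:A2}
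\end{gather}
\end{definition}

The admissible families of \cite[Definition 1]{MS} are those in $\gA_1$ which
in addition satisfy
\begin{equation}\label{eq:A3}
 \big\||D_{c,0}|^{-1/2}A|D_{c,0}|^{-1/2}\big\|=O(1),\qquad
 \tr\big(A\gamma_*A|D_{c,0}|^{-1}\big)=o(Z^{12/5}).
\end{equation}
Here $\gamma_*$ is their self-consistent minimizer. All we need to know about
it is that $0\le\gamma_*\le1$.

By a \emph{state over} a subspace of $\gQ$ we mean a normalized finite linear
combination of $N$-particle Slater determinants with orbitals in that
subspace. The no-pair energy is
\[
 E_{Z,A}:=\inf_{\Psi\text{ over }P\gQ}\Big\langle\Psi,\Big(\sum_{j=1}^N
 (D_{c,Z}-c^2)_j+\sum_{i<j}\frac1{|x_i-x_j|}\Big)\Psi\Big\rangle .
\]
Passing to the closure in $H^{1/2}$ does not change the infimum. Allowing
$\|\Psi\|\le1$, as in \cite{MS}, does not affect the results either, since our
bounds are negative for large $Z$. As in \cite{MS}, we take the asymptotics of
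the Furry energy from \cite[Theorem 1]{HS}:
\begin{equation}\label{eq:HS}
 E_Z^\rF:=E_{Z,0}=C^{\rm TF}Z^{7/3}+C^\rF_{\rm Scott}Z^2+o(Z^2).
\end{equation}
Here $C^{\rm TF}<0$ is the Thomas--Fermi constant and $C^\rF_{\rm Scott}$ is
the Scott coefficient of the Furry picture. Finally we set
\[
 \Delta_a:=\sum_{k:\,\lambda_k\le a}(1-\lambda_k).
\]

\begin{theorem}\label{th:1}
For $0\le a\le1$,
\[
 \boxed{\ \sup_{A\in\gA_a}\limsup_{Z\to\infty}
 \frac{E_{Z,A}-C^{\rm TF}Z^{7/3}-C^\rF_{\rm Scott}Z^2}{Z^2}
 =\frac{\Delta_a}{\kappa^2}.\ }
\]
The same is true if \eqref{eq:A3} is imposed as well. In particular, the
supremum is zero if and only if $a<\sqrt{1-\kappa^2}$, and it is infinite for
$a=1$.
\end{theorem}

\begin{proof}
For $a<1$ combine \eqref{eq:HS} with the next two theorems. For $a=1$ note
that $\gA_1\supset\gA_b$ for all $b<1$ and that $\Delta_b\to\infty$ as
$b\to1$ by \eqref{eq:ev}.
\end{proof}

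\begin{theorem}\label{th:2}
Let $0\le a<1$ and $A\in\gA_a$. There is a constant $C=C(\kappa,a,M)$ such
that for large $Z$
\[
 \boxed{\ E_{Z,A}\le E_Z^\rF+\Delta_ac^2+CZ^{5/3}.\ }
\]
In particular, $E_{Z,A}\le E^\rF_Z+CZ^{5/3}$ if $a<\sqrt{1-\kappa^2}$.
\end{theorem}

\begin{theorem}\label{th:3}
Let $0\le a<1$. The family $A:=-2D_{c,Z}\one_{(0,ac^2]}(D_{c,Z})$ belongs to
$\gA_a$ and satisfies \eqref{eq:A3}, and
$E_{Z,A}\ge E^\rF_Z+\Delta_ac^2-CZ^{5/3}$ for large $Z$.
\end{theorem}

The case $a<\sqrt{1-\kappa^2}$ is the corrected form of
\cite[Theorems 1 and 2]{MS}. A reader interested only in that case may put
$n=0$ and $\Delta_a=0$ below.

The step of \cite{MS} that conflicts with Theorem \ref{th:3} is the estimate
of the term $II$ in their Section 4.2. In their notation,
\[
 \tr[(D_*-c^2)R_{Z,A}\gamma_*]
 =\sum_j\mu_j(c^2-\lambda_j)\|P_{Z,A}^\perp\psi_j\|^2\ge0,
\]
whereas this quantity is discarded there as being negative.

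\section{Hartree theory in the Furry picture and admissible potentials}
\label{sec:hartree}

We fix $a<1$. Let $n$ be the number of eigenvalues $\lambda_k\le a$, and set
\[
 \Lambda_a:=\one_{(a,\infty)}(D),\qquad \delta:=\lambda_{n+1}-a>0 .
\]
Thus $\Lambda_0$ is the Furry projection, and $\Lambda_a=\Lambda_0$ if $n=0$.
Throughout, $N$ is large. The constants $C$, and those implicit in $\lesssim$,
depend only on $\kappa$, $a$, and $M$.

We measure lengths in units of $1/c$ and energies in units of $c^2$. The
energy form becomes
\[
 \cE[\Psi]:=\Big\langle\Psi,\Big(\sum_j(D-1)_j
 +\frac1c\sum_{i<j}\frac1{|x_i-x_j|}\Big)\Psi\Big\rangle,\qquad
 \frac1c=\frac\kappa N,
\]
and an error $Z^{5/3}$ becomes $N^{-1/3}$. We write $e_A:=E_{Z,A}/c^2$ and
$e^\rF:=E^\rF_Z/c^2$. By \eqref{eq:HS}, $e^\rF\to-\infty$.

A \emph{density matrix} is a finite rank operator $0\le\gamma\le1$ with range
in $\gQ$. Its density is $\rho_\gamma$, and $\gamma_\Psi$ is the one-particle
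density matrix of a state $\Psi$. With
$\cD[f]:=\frac12\iint f(x)f(y)|x-y|^{-1}\,dx\,dy$, the Hartree functional and
the mean field are
\[
 \cH(\gamma):=\tr[(D-1)\gamma]+c^{-1}\cD[\rho_\gamma],\qquad
 \phi_\gamma:=c^{-1}\rho_\gamma*|\cdot|^{-1}.
\]
If $\tr\gamma'=\tr\gamma$, then expanding the square gives
\begin{equation}\label{eq:expand}
 \cH(\gamma')-\cH(\gamma)=\tr[(D+\phi_\gamma)(\gamma'-\gamma)]
 +c^{-1}\cD[\rho_{\gamma'}-\rho_\gamma].
\end{equation}

\subsection{Known inequalities}

Besides \eqref{eq:ev} and \eqref{eq:HS}, we use the following published
results.
\begin{itemize}
\item Morozov and M\"uller \cite[Theorem 1.1 and Corollary 1.2]{MM}:
\begin{equation}\label{eq:MM}
 |\bp|\lesssim|D-\beta|,\qquad
 \sqrt{\bp^2+1}\lesssim|D|\lesssim\sqrt{\bp^2+1}.
\end{equation}
(The last bound follows from Hardy's inequality.) Thus
$\|u\|_\gQ:=\||D|^{1/2}u\|$ is equivalent to the $H^{1/2}$ norm.
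\item Kato (see \cite{LS}) and Daubechies \cite{Da}: for every density matrix,
\begin{equation}\label{eq:KD}
 \|\rho_\gamma*|\cdot|^{-1}\|_\infty\lesssim\tr(|\bp|\gamma),\qquad
 \int\rho_\gamma^{4/3}\lesssim\tr(|\bp|\gamma).
\end{equation}
\item Hardy, Littlewood, and Sobolev \cite{LL}:
\begin{equation}\label{eq:HLS}
 0\le\cD[f]\lesssim\|f\|_{6/5}^2,\qquad
 \|f*|\cdot|^{-1}\|_8\lesssim\|f\|_{24/19}.
\end{equation}
\item Lieb \cite{Li83} and Rumin \cite{Ru}, in the form of
\cite[Lemma 2.5]{Fr}, applied to each spinor component: if $g\ge0$ has finite
rank and $|\bp|^{1/2}g|\bp|^{1/2}\le K$, then
\begin{equation}\label{eq:Ru}
 \int\rho_g^{3/2}\lesssim K^{1/2}\tr(|\bp|g).
\end{equation}
\item Lieb and Oxford \cite{LO}: for every state $\Psi$,
\begin{equation}\label{eq:LO}
 \cH(\gamma_\Psi)\le\cE[\Psi]+1.68\,c^{-1}\int\rho_{\gamma_\Psi}^{4/3}.
\end{equation}
\item Lieb's variational principle \cite{Li81} (see also \cite{Ba}), with the
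exchange term dropped: for every density matrix with $\tr\gamma=N$ there is a
Slater determinant $\Phi$ over the range of $\gamma$ with
\begin{equation}\label{eq:Lieb}
 \cE[\Phi]\le\cH(\gamma).
\end{equation}
\end{itemize}

We apply \eqref{eq:Ru} in the following form.

\begin{lemma}\label{lem:coulomb}
Let $f_1,\dots,f_m\in L^2$ and $g_1,\dots,g_m\in\gQ$. Assume that
$\|\sum_jz_jg_j\|_\gQ^2\le K|z|^2$ for all $z\in\mathbb{C}^m$. Then
\[
 \cD\Big[\Re\sum_j\overline{f_j}\cdot g_j\Big]\lesssim
 Km^{2/3}\sum_j\|f_j\|^2 .
\]
\end{lemma}

\begin{proof}
Let $g:=\sum_j|g_j\rangle\langle g_j|$. The Schwarz inequality gives
$|\sum_j\overline{f_j}\cdot g_j|^2\le\rho_g\sum_j|f_j|^2$ pointwise. By
\eqref{eq:HLS} and H\"older's inequality, the left side of the claim is thus
$\lesssim\|\rho_g\|_{3/2}\sum_j\|f_j\|^2$. The operator
$|\bp|^{1/2}g|\bp|^{1/2}$ has norm $\lesssim K$ and rank at most $m$. Hence
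\eqref{eq:Ru} yields $\|\rho_g\|_{3/2}\lesssim Km^{2/3}$.
\end{proof}

\subsection{Almost minimizers}

Let $\Gamma$ be the set of density matrices with range in $\Lambda_0\gQ$,
$\tr\gamma=N$, and $\tr[(D-1)\gamma]\le0$. The following a priori estimate is
proved in Appendix \ref{sec:app}.

\begin{lemma}\label{lem:apriori}
Every $\gamma\in\Gamma$ satisfies
\[
 \tr(|D-1|\gamma)\lesssim N^{1/3},\qquad
 \tr(|\bp|\gamma)\lesssim N^{2/3},\qquad
 \|\phi_\gamma\|_\infty+\int\phi_\gamma^2\rho_\gamma\lesssim N^{-1/3}.
\]
\end{lemma}

We note two consequences. First, if $\Psi$ is a state over $\Lambda_0\gQ$ with
$\cE[\Psi]\le0$, then $\gamma_\Psi\in\Gamma$, because the interaction is
positive. So \eqref{eq:LO} and \eqref{eq:KD} give
\begin{equation}\label{eq:corr}
 \cH(\gamma_\Psi)\le\cE[\Psi]+CN^{-1/3}.
\end{equation}
Second, let $\gamma\in\Gamma$, and let $\Xi$ be an orthogonal projection of
rank $n$ with range in $\spn\{\psi_1,\psi_2,\dots\}$. Then
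$\tr(|\bp|\Xi)\lesssim\tr(D\Xi)\le n$, and \eqref{eq:KD} gives
\begin{equation}\label{eq:add}
 c^{-1}\cD[\rho_\gamma+\rho_\Xi]-c^{-1}\cD[\rho_\gamma]
 \le n\|\phi_\gamma+\phi_\Xi\|_\infty\lesssim N^{-1/3}.
\end{equation}

\begin{lemma}\label{lem:slater}
Let $\eta:=N^{-4/3}$. There is an $N$-dimensional space
$V\subset\Lambda_a\gQ$ whose orthogonal projection $\Pi$ lies in $\Gamma$ and
satisfies
\begin{equation}\label{eq:V1}
 \cH(\Pi)\le e^\rF+\Delta_a+CN^{-1/3}.
\end{equation}
Moreover, with $H:=D+\phi_\Pi$, every unit vector $u\in V$ satisfies
\begin{gather}
 \|u\|_\gQ^2\le2,\label{eq:V2}\\
 |\langle y,Hu\rangle|\lesssim\eta\|y\|_\gQ\quad
 \text{for all }y\in\Lambda_a\gQ\text{ with }y\perp V.\label{eq:V3}
\end{gather}
\end{lemma}

\begin{proof}
Among the orthogonal projections of rank $N$ with range in $\Lambda_a\gQ$,
choose $\Pi$ such that $\cH(\Pi)$ is within $\eta^2$ of the infimum. The
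infimum is at least $-N$.

\emph{Proof of \eqref{eq:V1}.} Take a state $\Psi$ over $\Lambda_0\gQ$ with
$\cE[\Psi]\le e^\rF+N^{-1/3}$. By \eqref{eq:Lieb} and \eqref{eq:corr} there
is a Slater determinant $\Phi$ over $\Lambda_0\gQ$ with
$\cE[\Phi]\le e^\rF+CN^{-1/3}<0$. Applying \eqref{eq:corr} to $\Phi$ gives
$\cH(\gamma_\Phi)\le e^\rF+CN^{-1/3}$. Since $\gamma_\Phi$ is a projection,
this settles the case $n=0$.

For $n>0$ we exchange $n$ orbitals. Counting dimensions, we find a projection
$\Pi_0\le\gamma_\Phi$ of rank $N-n$ that annihilates $\psi_1,\dots,\psi_n$.
Likewise we find a projection $\Xi$ of rank $n$ with range in
$\spn\{\psi_{n+1},\dots,\psi_{n+N}\}$ and $\Xi\Pi_0=0$. We have
$\tr[(D-1)(\gamma_\Phi-\Pi_0)]\ge-\Delta_a$ and $\tr[(D-1)\Xi]\le0$. So
\eqref{eq:add} gives
$\cH(\Pi_0+\Xi)\le\cH(\gamma_\Phi)+\Delta_a+CN^{-1/3}$, which proves
\eqref{eq:V1}. In particular $\cH(\Pi)<0$, so $\Pi\in\Gamma$.

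\emph{Proof of \eqref{eq:V2} and \eqref{eq:V3}.} Replace the orbital $u$ by a
unit vector $v\in\Lambda_a\gQ$ orthogonal to $V\cap u^\perp$. This lowers
$\cH$ by at most $\eta^2$. The density changes by
$\Re\,\overline{(v-u)}\cdot(v+u)$. Hence \eqref{eq:expand} and Lemma
\ref{lem:coulomb} with $m=1$ give
\begin{equation}\label{eq:swap}
 \langle u,Hu\rangle\le\langle v,Hv\rangle+\eta^2
 +CN^{-1}\|v-u\|^2\|v+u\|_\gQ^2 .
\end{equation}
First take $v\in\spn\{\psi_{n+1},\dots,\psi_{n+N}\}$, so that
$\|v\|_\gQ\le1$. Since $0\le\phi_\Pi\lesssim N^{-1/3}$, we get
$\|u\|_\gQ^2\le1+CN^{-1/3}+CN^{-1}\|u\|_\gQ^2$. This implies \eqref{eq:V2}.

Next let $y$ be as in \eqref{eq:V3} with $\|y\|_\gQ=1$, and take
$v=(u+\eta y)/\sqrt{1+\eta^2\|y\|^2}$. Then $\|v-u\|\lesssim\eta$ and
\[
 \langle v,Hv\rangle=\langle u,Hu\rangle+2\eta\Re\langle y,Hu\rangle
 +O(\eta^2).
\]
So \eqref{eq:swap} gives $\Re\langle y,Hu\rangle\ge-C\eta$. As the phase of
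$y$ is arbitrary, \eqref{eq:V3} follows.
\end{proof}

\subsection{Examples}

This subsection is not needed for the proofs. It shows that the pictures of
\cite[Section 3.3]{MS} belong to $\gA_0$, so that Theorem \ref{th:2} bounds
their energies by $E_Z^\rF+CZ^{5/3}$. Here we use the original units and write
$B:=D_{c,Z}+A$.

\emph{Coulomb potentials, including the free picture.} Let $A=(Z-Z')/|x|$
with $Z'/c\in(-1,\kappa]$ fixed. Then \eqref{eq:A1} is \eqref{eq:MM} for the
coupling $Z'/c$ (after charge conjugation if $Z'<0$). Since $A\ge0$, we have
$P^\perp D_{c,Z}P^\perp\le P^\perp BP^\perp\le0$.

\emph{Mean fields, including the Furry picture.} Suppose that
$\|A\psi\|\le\mu\|D_{c,Z}\psi\|$ on the domain of $D_{c,Z}$, with a fixed
$\mu<1$. This covers the criterion \cite[Lemma 2]{MS} and all $A$ of norm
$o(c^2)$, such as the Hartree and exchange operators considered there.
Condition \eqref{eq:A1} follows from \eqref{eq:MM} and the operator
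monotonicity of the square root. For $q=P^\perp q$ in the domain of $B$, put
$q_t:=e^{tB}q$. Then
\[
 \tfrac{d}{dt}\langle q_t,D_{c,Z}q_t\rangle
 =2\Re\langle Bq_t,D_{c,Z}q_t\rangle\ge0,
\]
and $\langle q_t,D_{c,Z}q_t\rangle\to0$ as $t\to\infty$. Thus
$\langle q,D_{c,Z}q\rangle\le0$. By density, \eqref{eq:A2} holds with $a=0$.

\section{The energy of heavy atoms in an arbitrary picture}\label{sec:proof}

Let $A\in\gA_a$, and denote the rescaled projection again by $P$. It commutes
with the rescaled operator $|D_{c,Z}+A|$. Therefore \eqref{eq:A1},
\eqref{eq:MM}, and \eqref{eq:A2} give
\begin{equation}\label{eq:P}
 \|Pu\|_\gQ\lesssim\|u\|_\gQ,\qquad
 \langle P^\perp u,DP^\perp u\rangle\le a\|P^\perp u\|^2\qquad(u\in\gQ).
\end{equation}
Nothing else about $A$ enters the proof of Theorem \ref{th:2}.

\subsection{Two identities}

Take $V$, $\Pi$, and $H$ from Lemma \ref{lem:slater}, and write
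$\phi:=\phi_\Pi$. Choose an orthonormal basis $u_1,\dots,u_N$ of $V$ that
diagonalizes $\Pi P^\perp\Pi$, that is,
\[
 \langle u_i,P^\perp u_j\rangle=s_j\delta_{ij}.
\]
We have $0\le s_j<1$. Indeed, $s_j=1$ would mean $u_j=P^\perp u_j$, which
contradicts \eqref{eq:P} because $\langle u_j,Du_j\rangle\ge a+\delta$. Put
\[
 w_j:=\frac{Pu_j}{\sqrt{1-s_j}},\qquad y_j:=s_ju_j-P^\perp u_j,\qquad
 t_j:=\frac{s_j}{1-s_j},\qquad T:=\sum_jt_j .
\]
Thus $t_j$ is the squared tangent of the angle between $u_j$ and $w_j$. The
$w_j$ are orthonormal and belong to $P\gQ$. Moreover,
\begin{equation}\label{eq:y}
 y_j\perp V,\qquad\|y_j\|^2=s_j(1-s_j),\qquad\|y_j\|_\gQ\lesssim1,
\end{equation}
where the last bound uses \eqref{eq:V2} and \eqref{eq:P}. Inserting
$Pu_j=u_j-P^\perp u_j$ and expanding yields
\begin{gather}
 \langle w_j,Hw_j\rangle-\langle u_j,Hu_j\rangle
 =\frac{\langle P^\perp u_j,HP^\perp u_j\rangle-s_j\langle u_j,Hu_j\rangle
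 +2\Re\langle y_j,Hu_j\rangle}{1-s_j},\label{eq:id1}\\
 |w_j|^2-|u_j|^2=s_j|w_j|^2-\Re\,\overline{P^\perp u_j}\cdot(u_j+Pu_j).
 \label{eq:id2}
\end{gather}

\subsection{Proof of Theorem \ref{th:2}}

Let $\Pi':=\sum_j|w_j\rangle\langle w_j|$. We use the Slater determinant of
the $w_j$ as a trial state and drop its exchange energy. By \eqref{eq:expand},
\begin{equation}\label{eq:split}
 e_A\le\cH(\Pi')=\cH(\Pi)+\underbrace{\tr[H(\Pi'-\Pi)]}_{=:I}
 +\underbrace{c^{-1}\cD[\rho_{\Pi'}-\rho_\Pi]}_{=:II}.
\end{equation}

\medskip
\textbf{Estimate of $I$.} By \eqref{eq:P} and
$\langle u_j,Hu_j\rangle\ge a+\delta$, the first two terms in the numerator of
\eqref{eq:id1} add up to at most $-(\delta-\|\phi\|_\infty)s_j$. For the third
term we use that $\Lambda_a$ commutes with $D$ and fixes $u_j$, so that
\[
 \langle y_j,Hu_j\rangle=\langle\Lambda_ay_j,Hu_j\rangle
 +\langle(1-\Lambda_a)y_j,\phi u_j\rangle .
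\]
Since $\Lambda_ay_j\perp V$, we obtain from \eqref{eq:V3} and \eqref{eq:y}
\[
 |\langle y_j,Hu_j\rangle|\le C\eta+\sqrt{s_j(1-s_j)}\,\|\phi u_j\| .
\]
As $1/(1-s_j)=1+t_j$, the right side of \eqref{eq:id1} is therefore at most
\[
 -(\delta-\|\phi\|_\infty)t_j+2\sqrt{t_j}\,\|\phi u_j\|+C\eta(1+t_j).
\]
We use
$2\sqrt{t_j}\,\|\phi u_j\|\le\frac\delta2t_j+\frac2\delta\|\phi u_j\|^2$ and
sum over $j$. Since $\sum_j\|\phi u_j\|^2=\int\phi^2\rho_\Pi$ and
$\eta N=N^{-1/3}$, Lemma \ref{lem:apriori} gives
\begin{equation}\label{eq:I}
 I\le-\tfrac\delta2\,T+CN^{-1/3}(1+T).
\end{equation}

\medskip
\textbf{Estimate of $II$.} By \eqref{eq:id2},
$\rho_{\Pi'}-\rho_\Pi=\tau-\sigma$ with
\[
 \tau:=\sum_js_j|w_j|^2,\qquad
 \sigma:=\Re\sum_j\overline{P^\perp u_j}\cdot(1+P)u_j .
\]
The function $\tau$ is the density of the density matrix
$\sum_js_j|w_j\rangle\langle w_j|$, whose trace is at most $N$. So
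\eqref{eq:HLS}, H\"older's inequality, and \eqref{eq:KD} give
\[
 \cD[\tau]\lesssim\|\tau\|_1^{2/3}\int\tau^{4/3}
 \lesssim N^{2/3}\sum_jt_j\|Pu_j\|_\gQ^2\lesssim N^{2/3}T .
\]
The last step uses \eqref{eq:P} and \eqref{eq:V2}. The same two bounds show
that $g_j:=(1+P)u_j$ satisfies the hypothesis of Lemma \ref{lem:coulomb} with
$K\lesssim1$. Hence $\cD[\sigma]\lesssim N^{2/3}\sum_js_j\le N^{2/3}T$.
Together,
\begin{equation}\label{eq:II}
 II\le2c^{-1}(\cD[\tau]+\cD[\sigma])\lesssim N^{-1/3}T .
\end{equation}

\medskip
\textbf{Conclusion.} Inserting \eqref{eq:V1}, \eqref{eq:I}, and \eqref{eq:II}
into \eqref{eq:split} gives
\[
 e_A\le e^\rF+\Delta_a+CN^{-1/3}-\big(\tfrac\delta2-CN^{-1/3}\big)T .
\]
For large $N$ the last term can be dropped. Multiplying by $c^2$ proves the
theorem.\qed

\subsection{Proof of Theorem \ref{th:3}}

Adding $A$ reverses the sign of the lowest $n$ positive eigenvalues of
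$D_{c,Z}$ and changes nothing else. Thus $|D_{c,Z}+A|=|D_{c,Z}|$ and, after
rescaling, $P=\Lambda_a$. This gives \eqref{eq:A1} and \eqref{eq:A2}. Since
$A$ has rank $n$ and $\|A\|\le2c^2\le2|D_{c,0}|$, the norm in \eqref{eq:A3} is
at most $2$, and the trace is at most $c^{-2}\tr A^2\le4nc^2=O(Z^2)$.

Let $\Psi$ be a state over $\Lambda_a\gQ$ with $\cE[\Psi]\le0$. We fill the
$n$ excluded orbitals by setting
\[
 \gamma:=\Big(1-\frac nN\Big)\gamma_\Psi+\Xi,\qquad\Xi:=\one_{(0,a]}(D).
\]
The two summands have orthogonal ranges. Hence $\gamma$ is a density matrix of
trace $N$ with range in $\Lambda_0\gQ$. We have $\tr[(D-1)\Xi]=-\Delta_a$, and
$\frac nN|\tr[(D-1)\gamma_\Psi]|\lesssim N^{-2/3}$ by Lemma
\ref{lem:apriori}. Using \eqref{eq:Lieb}, \eqref{eq:add}, and \eqref{eq:corr}
in this order, we find
\[
 e^\rF\le\cH(\gamma)\le\cH(\gamma_\Psi)-\Delta_a+CN^{-1/3}
 \le\cE[\Psi]-\Delta_a+CN^{-1/3}.
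\]
For states with $\cE[\Psi]>0$ the resulting inequality is trivial, because
$e^\rF\to-\infty$. Taking the infimum over $\Psi$ proves the theorem.\qed

\appendix
\section{The a priori estimate}\label{sec:app}

We prove Lemma \ref{lem:apriori}. The bound on $\tr(|\bp|\gamma)$ has a
counterpart for the self-consistent minimizer in \cite[Theorem 6]{MS}, where
it is obtained by varying the nuclear charge. We vary the mass instead.

Let $R:=(1-D^2)_+$. Its nonzero eigenvalues are $1-\lambda_k^2$. By
\eqref{eq:ev},
\begin{equation}\label{eq:R}
 \tr(R\gamma')\lesssim N^{1/3}\qquad
 \text{whenever }0\le\gamma'\le1\text{ and }\tr\gamma'\le N.
\end{equation}
On the range of $\Lambda_0$ we have $(1-D)_+\le R$. So every
$\gamma\in\Gamma$ satisfies
\begin{equation}\label{eq:plus}
 \tr[(D-1)_+\gamma]\le\tr[(1-D)_+\gamma]\lesssim N^{1/3},
\end{equation}
which is the first claim.

The operator $D+\beta$ is the Coulomb--Dirac operator of mass two. With the
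unitary dilation $(Uf)(x):=2^{3/2}f(2x)$ we have $D+\beta=2UDU^*$, and thus
$(D+\beta)^2\ge4-4URU^*$. On the domain of $D$, the parallelogram law reads
$\|(D-\beta)u\|^2+\|(D+\beta)u\|^2=2\|Du\|^2+2\|u\|^2$. Hence, as forms,
\begin{equation}\label{eq:para}
 (D-\beta)^2\le2(D^2-1)+4URU^* .
\end{equation}

Let $L:=\one_{(0,2]}(D)$ and $L':=\one_{(2,\infty)}(D)$, so that
$\gamma\le2L\gamma L+2L'\gamma L'$. Since $DL'\le2(D-1)_+$, the bounds
\eqref{eq:MM} and \eqref{eq:plus} give
$\tr(|\bp|L'\gamma L')\lesssim N^{1/3}$. Since $(D^2-1)L\le3(D-1)_+$, the
bounds \eqref{eq:para}, \eqref{eq:plus}, and \eqref{eq:R} give
$\tr[(D-\beta)^2L\gamma L]\lesssim N^{1/3}$. By \eqref{eq:MM},
\[
 |\bp|\lesssim|D-\beta|\le N^{-1/3}+N^{1/3}(D-\beta)^2 .
\]
Therefore $\tr(|\bp|L\gamma L)\lesssim N^{2/3}$, and the second claim follows.

Now \eqref{eq:KD} yields $\|\phi_\gamma\|_\infty\lesssim N^{-1/3}$ and
$\|\rho_\gamma\|_{4/3}\lesssim N^{1/2}$. By H\"older's inequality,
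\[
 \|\rho_\gamma\|_{24/19}\le\|\rho_\gamma\|_1^{1/6}\|\rho_\gamma\|_{4/3}^{5/6}
 \lesssim N^{7/12},
\]
so $\|\phi_\gamma\|_8\lesssim N^{-5/12}$ by \eqref{eq:HLS}. Finally,
\[
 \int\phi_\gamma^2\rho_\gamma\le\|\phi_\gamma\|_8^2\|\rho_\gamma\|_{4/3}
 \lesssim N^{-5/6+1/2}=N^{-1/3},
\]
which completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{Ba} V. Bach, Error bound for the Hartree--Fock energy of atoms and
molecules, \emph{Comm. Math. Phys.} 147 (1992), 527--548.

\bibitem{BES} J.-M. Barbaroux, M. J. Esteban, and \'E. S\'er\'e, Some
connections between Dirac--Fock and electron-positron Hartree--Fock,
\emph{Ann. Henri Poincar\'e} 6 (2005), 85--102.

\bibitem{BR} G. E. Brown and D. G. Ravenhall, On the interaction of two
electrons, \emph{Proc. Roy. Soc. London Ser. A} 208 (1951), 552--559.

\bibitem{Da} I. Daubechies, An uncertainty principle for fermions with
generalized kinetic energy, \emph{Comm. Math. Phys.} 90 (1983), 511--520.

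\bibitem{DK} C. Davis and W. M. Kahan, The rotation of eigenvectors by a
perturbation. III, \emph{SIAM J. Numer. Anal.} 7 (1970), 1--46.

\bibitem{DES} J. Dolbeault, M. J. Esteban, and \'E. S\'er\'e, On the
eigenvalues of operators with gaps. Application to Dirac operators,
\emph{J. Funct. Anal.} 174 (2000), 208--226.

\bibitem{Ek} I. Ekeland, On the variational principle, \emph{J. Math. Anal.
Appl.} 47 (1974), 324--353.

\bibitem{FLT} S. Fournais, M. Lewin, and A. Triay, The Scott correction in
Dirac--Fock theory, \emph{Comm. Math. Phys.} 378 (2020), 569--600.

\bibitem{Fr} R. L. Frank, Cwikel's theorem and the CLR inequality,
\emph{J. Spectr. Theory} 4 (2014), 1--21; arXiv:1206.3325.

\bibitem{FSW} R. L. Frank, H. Siedentop, and S. Warzel, The energy of heavy
atoms according to Brown and Ravenhall: the Scott correction,
\emph{Doc. Math.} 14 (2009), 463--516.

\bibitem{GS} M. Griesemer and H. Siedentop, A minimax principle for the
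eigenvalues in spectral gaps, \emph{J. London Math. Soc.} 60 (1999), 490--500.

\bibitem{HS} M. Handrek and H. Siedentop, The ground state energy of heavy
atoms: the leading correction, \emph{Comm. Math. Phys.} 339 (2015), 589--617.

\bibitem{Li81} E. H. Lieb, Variational principle for many-fermion systems,
\emph{Phys. Rev. Lett.} 46 (1981), 457--459; erratum 47 (1981), 69.

\bibitem{Li83} E. H. Lieb, An $L^p$ bound for the Riesz and Bessel potentials
of orthonormal functions, \emph{J. Funct. Anal.} 51 (1983), 159--165.

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., Amer. Math.
Soc., 2001.

\bibitem{LO} E. H. Lieb and S. Oxford, Improved lower bound on the indirect
Coulomb energy, \emph{Int. J. Quantum Chem.} 19 (1981), 427--439.

\bibitem{LS} E. H. Lieb and R. Seiringer, \emph{The Stability of Matter in
Quantum Mechanics}, Cambridge University Press, 2010.

\bibitem{Ln} P.-L. Lions, Solutions of Hartree--Fock equations for Coulomb
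systems, \emph{Comm. Math. Phys.} 109 (1987), 33--97.

\bibitem{Me} L. Meng, A rigorous justification of the Mittleman's approach to
the Dirac--Fock model, arXiv:2301.03431.

\bibitem{MS} L. Meng and H. Siedentop, The ground state energy of heavy atoms:
leading and subleading asymptotics, arXiv:2411.07046, version of November 11,
2024.

\bibitem{Mi} M. H. Mittleman, Theory of relativistic effects on atoms:
configuration-space Hamiltonian, \emph{Phys. Rev. A} 24 (1981), 1167--1175.

\bibitem{MM} S. Morozov and D. M\"uller, Lower bounds on the moduli of
three-dimensional Coulomb--Dirac operators via fractional Laplacians with
applications, \emph{J. Math. Phys.} 58 (2017), 072302; arXiv:1612.06591.

\bibitem{Ne} G. Nenciu, Self-adjointness and invariance of the essential
spectrum for Dirac operators defined as quadratic forms, \emph{Comm. Math.
Phys.} 48 (1976), 235--247.

\bibitem{Ru} M. Rumin, Spectral density and Sobolev inequalities for pure and
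mixed states, \emph{Geom. Funct. Anal.} 20 (2010), 817--844.

\bibitem{Se} \'E. S\'er\'e, A new definition of the Dirac--Fock ground state,
arXiv:2211.10196.

\bibitem{Su} J. Sucher, Foundations of the relativistic theory of
many-electron atoms, \emph{Phys. Rev. A} 22 (1980), 348--362.

\bibitem{Th} B. Thaller, \emph{The Dirac Equation}, Springer, 1992.

\bibitem{ZAK} P. Zhu, M. E. Argentati, and A. V. Knyazev, Bounds for the
Rayleigh quotient and the spectrum of self-adjoint operators, arXiv:1207.3240.

\end{thebibliography}

\end{document}
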